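# Counting bisimulation and monadic second-order logic on finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Doumane and Kuperberg proved that bisimulation-invariant MSO equals the modal μ-calculus on finite transition systems. They left the counting case open. We prove it: on finite systems, MSO invariant under counting bisimulation equals the graded μ-calculus. The theorem allows quantification over edge sets, extends to modular counting and to order-invariant MSO, and implies the non-counting theorem. We also show that it fails on undirected graphs and, unlike its infinite counterpart, does not relativise to classes closed under counting bisimulation.

## 1. Background and results

A *system* is a finite directed graph without parallel edges, with a root and with vertex labels in Σ = 2^Prop, for a fixed finite set Prop. Loops are allowed. Two systems are *counting bisimilar* if their unravellings from the root are isomorphic. A class of systems is *invariant* if it is closed under counting bisimilarity. This is weaker than closure under ordinary bisimilarity, and it assumes nothing about infinite systems.

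### Previous results

Over all transition systems, including infinite ones, bisimulation-invariant MSO is the μ-calculus [JW]. The counting analogue, with the graded μ-calculus, also holds there [W, JL].

On finite systems, Rosen [R] proved the first-order analogue, and Otto [O] its counting version. Blumensath and Wolf [BW] treated MSO on restricted classes. Pflueger, Marti and Kostylev [PMK] treated a fixpoint fragment of MSO under two-way bisimulation.

The best previous result for full MSO is that of Colcombet, Doumane and Kuperberg [CDK]: on finite systems, bisimulation-invariant MSO is the μ-calculus. Their extended version poses the counting case as an open problem, noting that their proof gives no counting bound. The strongest finite counting result I know of concerns a local monadic fixpoint fragment of MSO [PTK].

### Logics

GSO is MSO with additional quantification over sets of edges. For p ≥ 1, the logics MSO[p] and GSO[p] add the predicates |X| ≡ r (mod p). Thus MSO[1] is MSO.

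The *graded μ-calculus* has the modalities ◇^{≥n}φ ("at least n successors satisfy φ") and □^{<n}φ ("fewer than n successors fail φ").

Fix p. Write n ≈_N n′ if n = n′, or if n, n′ ≥ N and n ≡ n′ (mod p). Extend this coordinatewise to ℕ^d. A set R ⊆ ℕ^d is *p-periodic* if it is a union of ≈_N-classes for some N.

Let Lμ[p] be the μ-calculus in positive form with a modality ∇_R(φ₁,…,φ_d) for each p-periodic R. It says that the successors can be partitioned into possibly empty sets S₁,…,S_d such that (|S₁|,…,|S_d|) ∈ R and every vertex of S_i satisfies φ_i. Section 2 shows that Lμ[1] is the graded μ-calculus.

### Finite-state classes

A *k-patch* is a finite directed multigraph with k numbered, unlabelled *ports*, whose other vertices are labelled. It is *simple* if it has no parallel edges and no edge with both ends at ports. We obtain K ⊕_{v₁…v_k} A by adding a copy of the patch A to K and identifying port i with v_i.

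Two simple k-patches A and A′ are *equivalent* for a class L if

K ⊕_{v₁…v_k} A ∈ L ⟺ K ⊕_{v₁…v_k} A′ ∈ L

for all systems K and all distinct v₁,…,v_k. The class L is *finite-state* if there are finitely many equivalence classes for each k. This is the usual Myhill–Nerode form of graph recognisability [CE].

In that case the classes of 1-patches form a finite commutative monoid under gluing at the port. We say that L *has period p* if, for some t ≥ 1, every element α of this monoid satisfies tα = (t+p)α. Every finite-state class has some period.

### New results

**Theorem A.** Let p ≥ 1 and let L be an invariant class of systems. The following are equivalent.

1. L is definable in Lμ[p].
2. L is definable in MSO[p].
3. L is definable in GSO[p].
4. L is finite-state with period p.

In particular, **a property of finite systems is MSO-definable and invariant under counting bisimulation if and only if it is definable in the graded μ-calculus.** A graded formula can be computed from any MSO or GSO sentence promised to be invariant.

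**Corollary B.**

1. For invariant classes, the following coincide: being finite-state, definability in order-invariant GSO, definability in some MSO[p], and definability in some Lμ[p].
2. A finite-state class closed under ordinary bisimilarity is definable in the ordinary μ-calculus. This includes the main theorem of [CDK].

**Theorem C.**

1. Some MSO property of finite undirected graphs is invariant under counting bisimulation between such graphs, but is not definable on them in any Lμ[p].
2. There are an invariant class 𝒞 of systems and an MSO sentence that is invariant on 𝒞, but is not equivalent on 𝒞 to a formula of any Lμ[p].

Theorem A also applies to graph neural networks. Together with [BVVV], it shows that every invariant MSO node classifier on finite directed graphs is computed by a simple halting recurrent GNN.

The main work is (4) ⇒ (1) in Theorem A. Sections 4 and 5 give a self-contained, condensed form of the strategy of [CDK]. Our schemes, profiles and saturated flowers adapt their set-systems, small profiles and extremal contexts. This produces an automaton whose transitions form an arbitrary set of multisets. The new counting bound comes from an edge surgery (Section 3), applied to runs of that automaton (Section 6).

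## 2. The easy implications

The implication (1) ⇒ (2) is the usual translation of fixpoints into MSO, and (2) ⇒ (3) is trivial.

For (3) ⇒ (4) we use the standard composition facts [CE]. Equivalence up to quantifier rank q in MSO[p] has finite, computably bounded index. It is preserved by disjoint unions and by quantifier-free interpretations.

Represent a patch A by the incidence structure on its edges and non-port vertices, with unary predicates recording incidence with the ports. The incidence structure of K ⊕ A is quantifier-free definable in the disjoint union of this structure and that of K, with the v_i marked. Hence L is finite-state.

Moreover, for each q and each signature there is a computable t such that n and n+p disjoint copies of any structure are q-equivalent whenever n ≥ t. This follows by induction on q, in the syntax with set variables only. A chosen set splits the copies into boundedly many types of rank q−1. One type occurs often, and we add or remove p copies of it. So L has period p.

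**Lμ[1] is the graded μ-calculus.** Both graded modalities have the form ∇_R(φ,⊤). Conversely, a 1-periodic R is a finite union of boxes given by l_i ≤ n_i ≤ u_i, with u_i ∈ ℕ ∪ {∞}. For J ⊆ {1,…,d}, let l(J) and u(J) be the sums of these bounds over J. For a nonempty box, ∇_R(φ₁,…,φ_d) is equivalent to

$$\bigwedge_J \Diamond^{\ge l(J)}\bigvee_{i\in J}\varphi_i\ \ \wedge \bigwedge_{J:\,u(J)<\infty}\Box^{<u(J)+1}\bigvee_{i\notin J}\varphi_i .$$

Necessity is clear. For sufficiency, give index i exactly u_i slots (sufficiently many if u_i = ∞), of which l_i are mandatory. A successor may fill a slot of index i if it satisfies φ_i.

By Hall's theorem, the first conjunct gives a matching that covers the mandatory slots, and the second gives one that covers the successors. The Mendelsohn–Dulmage theorem [MD] states that if a set on one side of a bipartite graph and a set on the other side are each covered by a matching, then one matching covers both. That matching is the required partition.

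**From now until the end of Section 6, L is invariant and finite-state with period p.**

## 3. Edge surgery

A *graph* is like a system, but parallel edges are allowed. A *bundle* is the set of edges with a given tail and head. A *cover* K′ → K is a homomorphism that preserves the root and labels and is bijective on the out-edges of each vertex. It need not be onto. Covers preserve the unravelling.

If all bundles of K have size at most B, then K is covered by the following system K^[B]. Its vertices are the pairs (v,i) with 1 ≤ i ≤ B. There is an edge (v,i) → (w,j) whenever K has at least j edges from v to w.

We extend L to graphs: K ∈ L if the systems with the same unravelling as K are in L. Covers preserve and reflect membership.

There are now two settings for patch equivalence. The *simple setting* is that of Section 1. The *general setting* allows all patches, all graphs K, and repetitions among the v_i.

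**Lemma 1.** In either setting, suppose there are at most m classes of 1-patches and that they satisfy tα = (t+p)α. Let X be a set of at least m(t+p) edges leaving a vertex v of K. In the simple setting, assume that X contains no loop.

Then some p edges of X can be deleted without changing membership in L. In the general setting one can instead add p parallel copies of some edge of X without changing membership.

*Proof.* For e ∈ X, let A_e be the 1-patch obtained from a copy of K by making v the port and deleting all its out-edges except e. In the simple setting, A_e is simple.

Let Y be a multiset over X. The graph

(K − X) ⊕_v ∑_{e∈Y} A_e

covers the graph obtained from K − X by adding the edges of Y with their multiplicities.

At least t+p of the patches A_e are equivalent. Removing p of them from ∑_{e∈X} A_e does not change the class of this sum. Neither does adding p copies of one of them. ∎

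**Lemma 2.** There is θ ≥ 1 such that:

(a) adding p edges to a bundle of size at least θ does not change membership in L;

(b) in the general setting there are finitely many classes of k-patches, say m_k, for each k;

(c) in the general setting the classes of 1-patches satisfy θα = (θ+p)α.

*Proof.* (a) Put θ = m(t+p), with m and t from the simple setting. Let K have a bundle of size n+p with tail v, where n ≥ θ, and take a system covering K.

Each vertex over v has n+p edges over this bundle, of which at most one is a loop. At each such vertex in turn, use Lemma 1 to delete p of those edges. Membership is unchanged. Whichever edges were deleted, the resulting system covers the graph obtained from K by reducing the bundle to size n.

(b) Put B = θ+p. To *reduce* a patch or graph, repeatedly remove p edges from each bundle of size at least B. By (a), reducing either part of a gluing does not affect membership.

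Given a patch A, do the following for each partition of its ports. Identify ports according to the partition, and reduce. Record the sizes of the bundles between ports, and delete those bundles to obtain A₀. Record also the class of the simple patch A₀^[B], whose ports are all copies of the ports of A₀. Only finitely many records are possible.

For given K and v₁,…,v_k, use the partition induced by equality among the v_i. Move the recorded bundles into K and reduce it, obtaining K₀. Then K ⊕ A has the same membership as

(K₀ ⊕ A₀)^[B] = K₀^[B] ⊕ A₀^[B].

This membership depends on A only through its record.

(c) The graph K ⊕ nA covers K ⊕ A^{(n)}, where A^{(n)} is A with each edge leaving the port replaced by n parallel edges. Apply (a) repeatedly to pass from A^{(θ)} to A^{(θ+p)}. ∎

From here on we use the general setting.

## 4. Schemes

A *scheme* is a finite directed multigraph with a set of nodes called *roots*. Each node is either a *vertex*, labelled in Σ, or a *choice node*.

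Write x ⇝ y if there is a path from x to y, possibly empty, in which every node before the last is a choice node. For an edge e leaving a vertex, let T(e) be the set of vertices y with head(e) ⇝ y. Let I be the set of vertices y with r ⇝ y for some root r.

A *morphism* f: S → S′ maps vertices to vertices with the same label. It maps the out-edges of each vertex bijectively to those of its image, and satisfies

f(T(e)) ⊆ T(f(e)) and f(I) ⊆ I′.

It is *full* if all these inclusions are equalities. Graphs are schemes, and the morphisms between graphs are the covers.

A *yield* of S is a graph with a morphism to S. The scheme S is *safe* if all its yields are in L. In particular, a graph is safe if and only if it is in L.

**Lemma 3.** Let f: S → S′ be a morphism. If S′ is safe, then so is S. If f is full, the converse holds too.

*Proof.* The first claim follows by composition. For the second, let h: K → S′ be a yield. Form a graph K′ on the pairs of vertices (v,s) with h(v) = f(s).

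For each edge e: v → w of K, let e′ be the out-edge of s with f(e′) = h(e). By fullness, choose s′ ∈ T(e′) with f(s′) = h(w), and add an edge (v,s) → (w,s′). Choose the root in the same way. Then K′ covers K and is a yield of S. So K ∈ L if S is safe. ∎

An *open scheme* P is a scheme with an *entry* node and an *exit*. The exit is a choice node without out-edges, and may equal the entry.

A *context* is a scheme C with a distinguished choice node c and a distinguished node c′. The scheme C[P] is the disjoint union of C and P, with an edge from c to the entry and an edge from the exit to c′. The roots of both parts remain roots. Write P ≡ P′ if, for every context C, the scheme C[P] is safe exactly when C[P′] is.

**Lemma 4.** The equivalence ≡ has finite index.

*Proof.* A *j-fragment* of P is a finite multigraph consisting of labelled vertices, one of which is a distinguished vertex u, and j unlabelled *sinks* without out-edges. It comes with a map f from its labelled vertices and their out-edges to P, which preserves labels and is bijective on out-edges. For each edge e we require, within P:

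- head(f(e)) ⇝ exit, if e ends in a sink;
- head(f(e)) ⇝ f(head(e)), otherwise.

It is an *entry fragment* if entry ⇝ f(u), and a *root fragment* if r ⇝ f(u) for some root r of P. Its *type* consists of the label of u and its class as a (j+1)-patch whose ports are u and the sinks.

The *profile* of P records:

- whether entry ⇝ exit;
- whether r ⇝ exit for some root r;
- for each j ≤ m₂, the set of types of entry j-fragments and the set of types of root j-fragments.

There are finitely many profiles. We show that the profile determines the ≡-class. Fix a context C.

*Assemblies.* An *assembly over P* is a graph built from disjoint entry and root fragments of P and from *outer vertices*. The outer vertices are mapped by f to vertices of C, preserving labels and bijectively on out-edges.

A *gate* g is an outer vertex or the distinguished vertex of an entry fragment. Put pos(g) = f(g) in the first case and pos(g) = c in the second. With ⇝ taken in C[P], we require:

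- each edge e leaving an outer vertex ends in a gate g with head(f(e)) ⇝ pos(g);
- each sink is identified with a gate g such that c′ ⇝ pos(g);
- the root is the distinguished vertex of a root fragment, or a gate g with r ⇝ pos(g) for some root r of C[P].

These uses of ⇝ depend on P only through the first two items of its profile. Every assembly is a yield of C[P].

Conversely, every yield of C[P] is covered by an assembly. Fix a witnessing ⇝-path for each of its edges and for its root. Call an edge *internal* if it starts over P and its witness stays in P.

Keep the vertices over C as outer vertices. For each vertex u over P that is the head of a non-internal edge, take a separate copy of all vertices over P and all internal edges, distinguished at u. This gives an entry fragment. If the root lies over P, take one more copy, distinguished at the root. It is a root fragment if the root's witness stays in P, and an entry fragment otherwise. Finally, send every copy of a non-internal edge to the gate corresponding to its head.

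*Reducing the number of sinks.* Let K be an assembly, and consider one of its fragments, with vertex set U and distinguished vertex u. All edges entering U from outside end in u.

For a gate g, define a 2-patch B_g with ports z and u. It consists of a copy of K − U, the edges from K − U to u, and one edge from z to g. If g = u, that edge joins the two ports.

If e is a sink edge of the fragment and ends in g, then

(K − e) ⊕_{tail(e),u} B_g

covers K. Hence, if B_g and B_{g′} are equivalent, redirecting e from g to g′ does not change membership in L. It does not change any of the patches B_g either.

Redirecting among the gates already used by this fragment, we can make it use at most m₂ gates. It is then a j-fragment with j ≤ m₂. Do this for every fragment in turn.

*Replacement.* Let P′ have the same profile as P. Replace the fragments, one at a time, by fragments of P′ of the same kind and type. Membership is unchanged, and the result is an assembly over P′. So if C[P] has a yield outside L, then so does C[P′]. By symmetry, P ≡ P′. ∎

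We use three operations on open schemes, each starting from the disjoint union.

- P+Q has a new entry pointing to both entries, and a new exit to which both exits point. Both new nodes are choice nodes.
- PQ has an edge from the exit of P to the entry of Q. Its entry is that of P, and its exit is that of Q.
- ⟨P,Q⟩ is a scheme with two new choice nodes. The first is a root and points to the entry of P. Both exits point to the second, which points to the entry of Q.

Let M be the finite set of ≡-classes. Each of C[P+Q], C[PQ] and ⟨P,Q⟩ is a context applied to P, and also a context applied to Q. So sum and product are defined on M, and the safety of ⟨σ,ρ⟩ is well defined for σ,ρ ∈ M.

The product makes M a monoid, whose identity is the class of a single choice node. The sum makes M a join-semilattice. These laws follow from Lemma 3 and the evident full morphisms, such as C[P+P] → C[P].

## 5. Recognition by runs

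### Flowers

A *flower* F = (a; P₀,…,P_k) is the following scheme. It has a *centre* vertex labelled a, choice nodes s₀,…,s_k, and disjoint copies of the open schemes P_i. The centre has one edge to each of s₁,…,s_k. Each s_i points to the entry of P_i, and each exit points to the centre. Thus P₀ matters only through its roots.

The safety of F depends only on a and the classes of the P_i. Call F *saturated* if it is safe and its tuple of classes is maximal in M^{k+1} among the safe flowers with the same a and k. Since M is finite, every safe flower lies below a saturated one.

For 0 ≤ i ≤ k, let F^i be the open scheme obtained from F by taking the centre as entry and adding an edge from s_i to a new exit. The exit of F⁰ is unreachable.

Let v be a vertex of a scheme S, with label a and out-edges e₁,…,e_k. Its *petals* Q₀,…,Q_k are copies of S in which these edges are deleted and v is turned into a choice node, the exit. The entry of Q_i is the former head of e_i if i ≥ 1, and a new isolated choice node if i = 0.

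To *graft* F at v, identify v with the centre of F, and replace each e_i by a *link* from s_i to the former head of e_i. Call the result S∗F.

Mapping copies to originals gives full morphisms from the flowers below to S and to S∗F. So Lemma 3 gives

$$S\text{ is safe}\iff (a;Q_0,\dots,Q_k)\text{ is safe},\tag{1}$$

$$S*F\text{ is safe}\iff (a;P_0+Q_0,\dots,P_k+Q_k)\text{ is safe}.\tag{2}$$

### Runs

We define three objects.

- Δ_a ⊆ ℕ^M is the set of multisets {[F¹],…,[F^k]}, for saturated flowers F with label a and k ≥ 1.
- Λ_a ⊆ M is the set of classes [F⁰], for saturated flowers F with label a and k = 0.
- Ω ⊆ M^ω is the set of words with the following property. Whenever the word factorises as u₀u₁u₂…, where u₀ has product σ and u₁,u₂,… are nonempty and all have the same product ρ, the scheme ⟨σ,ρ⟩ is safe. The factor u₀ may be empty.

The complement of Ω is a finite union of sets UV^ω with U and V regular. Hence Ω is ω-regular.

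A *leaf* is a vertex without out-edges. A *Δ-run* on a graph labels its edges and leaves by elements of M so that:

- at each non-leaf with label a, the multiset of labels on its out-edges is in Δ_a;
- each leaf with label a carries an element of Λ_a;
- the trace of every maximal path from the root is in Ω.

The *trace* of a path is its sequence of edge labels, followed by λ^ω if the path ends at a leaf carrying λ.

**Proposition 5.** A graph is in L if and only if it has a Δ-run.

*Proof.* (⇒) Let K ∈ L. We graft a flower at each vertex of K in turn, keeping the scheme safe.

At v, let Q₀,…,Q_k be the current petals. By (1), their flower is safe. Choose a saturated flower F_v above it. By (2), grafting F_v preserves safety. Call the final safe scheme K\*.

Label the i-th out-edge of v by [F_v^i], and a leaf v by [F_v⁰]. The two local conditions hold.

Consider a maximal path from the root, continued by stationary steps if it reaches a leaf. Let u₀u₁… be a factorisation of its trace with products σ,ρ,ρ,…. For some j < l, the path is at the same vertex after u₀…u_j as after u₀…u_l.

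Let P be the product of the schemes F_v^i along u₀…u_j, and Q their product along u_{j+1}…u_l. Mapping each flower to its original is a morphism ⟨P,Q⟩ → K\*. Hence ⟨σρ^j, ρ^{l−j}⟩ is safe. For fixed representatives of σ and ρ, this scheme has a full morphism to ⟨σ,ρ⟩, which is therefore safe. So the trace is in Ω.

(⇐) Let K have a Δ-run. We may assume that all vertices are reachable from the root. At each v, choose a saturated flower F_v witnessing the local condition, number the out-edges accordingly, and graft F_v. The links of the resulting scheme K\* correspond to the edges of K.

For a set D of links, let K_D be K\* with only the links in D retained. We prove by induction on |D| that K_D is safe. This suffices, because K is a yield of K\*.

*Case 1: every flower has at most one outgoing link in D.* Add links so that each non-leaf has exactly one. This can only add yields.

Take a yield, restricted to its reachable part. Its root maps either to the root of K, which we then call v, or to a vertex y with r ⇝ y for a root r of some F_v.

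Follow the links from v. This gives distinct vertices v₀ = v,…,v_n and link indices i₀,…,i_n, where the last link returns to some v_j. If instead v_n is a leaf, put j = n and i_n = 0. The yield maps entirely into the flowers of these vertices.

Let U be the product of the schemes F_w^i along a shortest path in K from the root to v. Our graph is then a yield of

$$\big\langle\, U F_{v_0}^{i_0}\cdots F_{v_{j-1}}^{i_{j-1}},\ \ F_{v_j}^{i_j}\cdots F_{v_n}^{i_n}\,\big\rangle .$$

This scheme is safe, since the corresponding ultimately periodic trace is in Ω.

*Case 2: some flower F_v = (a; P₀,…,P_k) has at least two outgoing links in D.* View K_D as S∗F_v, where the edges of v with no link in D point in S to a choice node without out-edges. Let Q₀,…,Q_k be the petals of S at v.

Fix j ∈ {0,…,k}. Delete from D one link of F_v whose index is not j. The resulting scheme is safe by induction, and its petals Q′₀,…,Q′_k satisfy Q′_j = Q_j. By (2), the flower (a; P₀+Q′₀,…,P_k+Q′_k) is safe. Since F_v is saturated, P_j+Q_j ≡ P_j.

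This holds for every j, and F_v is safe. So K_D is safe by (2). ∎

## 6. The counting bound and the formula

We have no control over the sets Δ_a, so they do not yet give a formula. We now show that enlarging them to p-periodic sets does not change which graphs have runs.

Put N = m₁(θ+p), and let Δ′_a be the closure of Δ_a under ≈_N. Define Δ′-runs by using Δ′_a in place of Δ_a.

**Proposition 6.** A graph is in L if and only if it has a Δ′-run.

*Proof.* One direction follows from Proposition 5 and Δ_a ⊆ Δ′_a. For the other, let K have a Δ′-run.

Let v be a non-leaf with label a and multiset (n_b)_{b∈M}. Choose (n′_b) ∈ Δ_a with n_b ≈_N n′_b for all b. If n_b ≠ n′_b, then both are at least N and they are congruent modulo p. By Lemma 2, we can apply Lemma 1 to the out-edges of v labelled b.

- If n_b > n′_b, delete p of these edges without changing membership in L.
- If n_b < n′_b, add p parallel copies of one of them without changing membership, and label the copies b.

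Neither operation creates a new trace or a new leaf. Neither changes the multiset at another vertex. So we still have a Δ′-run, whichever edges Lemma 1 selects.

Repeat until the multiset at v is (n′_b), and then treat the other vertices. The final graph has a Δ-run, so it is in L. Hence K ∈ L. ∎

### Proof of Theorem A, (4) ⇒ (1)

Take a deterministic parity automaton for Ω, with initial state q₀ and transition function δ. Let R_{a,q} be Δ′_a, together with the zero vector if λ^ω is accepted from q for some λ ∈ Λ_a. This set is p-periodic. Consider the equations

$$X_q=\bigvee_{a\in\Sigma}\Big(a\wedge\nabla_{R_{a,q}}\big((X_{\delta(q,b)})_{b\in M}\big)\Big),$$

where a abbreviates the conjunction of literals describing that label. Nest the equations according to the priorities of the states, with greatest fixpoints for even priorities and least fixpoints for odd ones. Eliminating variables gives an Lμ[p] formula ψ for X_{q₀}.

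By the standard game semantics of nested fixpoints [AN, W], a system K satisfies ψ if and only if Eve wins the following parity game from (root, q₀). At a position (v,q), where v has label a, she labels the out-edges of v by elements of M, with multiset in R_{a,q}. Adam picks an edge v → w, with label b say, and play moves to (w, δ(q,b)). A player who cannot move loses.

A Δ′-run on K gives Eve a winning strategy. Conversely, if she wins, she has a positional winning strategy [EJ]. The positions reachable under it form a finite graph that covers K, and her choices give a Δ′-run on this graph. By Proposition 6, ψ defines L. ∎

### Effectivity for p = 1

From a GSO sentence defining L we can compute upper bounds on θ, the numbers m_k, N and |M|. The language Ω is determined by the multiplication table of M and a subset of M². So we can compute a finite list of graded formulas, one of which defines L.

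Satisfiability of graded formulas is decidable, and a satisfiable formula has a tree model of bounded degree [KSV]. By Rabin's regular tree theorem it then has a regular tree model, and hence a finite model.

Enumerate all systems, and discard every candidate that disagrees with the sentence on one of them. Stop when the remaining candidates are pairwise equivalent. This eventually happens, and all remaining candidates then define L.

### Proof of Corollary B

(1) Modular counting is expressible in order-invariant MSO. Order-invariant GSO classes are finite-state by the argument of Section 2: order K and the patch arbitrarily, and put the patch after K. Every finite-state class has a period, so Theorem A closes the cycle.

(2) For a simple 1-patch A, the systems K ⊕ A and K ⊕ 2A are bisimilar. So the class has period 1, and Theorem A gives a graded formula ψ. We may assume that all numbers in ψ are positive.

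Replacing each edge by n parallel edges, and passing to a covering system, preserves bisimilarity. If n exceeds all numbers in ψ, then ◇^{≥k} acts on the result as ◇ acts on the original, and □^{<k} acts as □. Erasing the numbers from ψ therefore gives an ordinary μ-calculus formula for the class. ∎

## 7. Proof of Theorem C

### Part 1: undirected graphs

View undirected graphs as symmetric systems, with vertices coloured red, blue or grey. Consider the following MSO property of the root's component:

- every grey vertex has exactly two neighbours, one red and one blue;
- all neighbours of red and blue vertices are grey;
- some set of grey vertices contains exactly one neighbour of each red or blue vertex.

It says that the component is a subdivided bipartite multigraph with a perfect matching. Its invariance follows from the familiar averaging argument for fractional matchings (compare [AFKV]).

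Let G and H be connected and counting bisimilar, and let G have the property. The same counting-bisimilarity classes of vertices occur in both graphs. The number d(C,D) of neighbours in class D of a vertex in class C depends only on C and D. In particular, H satisfies the first two conditions.

For a grey class D, let w_D be the fraction of its vertices in G that belong to the matching. If C is a red or blue class adjacent to D, then |D| = |C|·d(C,D) in G. Counting the matching edges at C gives

∑_D w_D · d(C,D) = 1.

So the weights w_D form a fractional perfect matching of H. A bipartite multigraph with a fractional perfect matching has a perfect matching. Hence the property is invariant.

The subdivision of K_{n,n} has the property, and that of K_{n,n+p} does not. Root both at a red vertex. For large n, a fixed modality ∇_R cannot distinguish n successors satisfying the same formulas from n+p such successors. By induction on formulas, a fixed Lμ[p] formula holds at the same colours in both graphs once n is large. So it does not define the property. ∎

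### Part 2: no relativisation

Let n,m ≥ 2 and 2^h > max(n,m). We define a system G(n,m,h,τ).

Its *core* consists of 2^h *blocks*. Each block contains a path

x₁ → … → x_n → y₁ → … → y_m,

whose first vertex is the *start* of the block. Each of these n+m vertices has an edge to the root of its own complete binary tree of depth h, which also belongs to the block. The i-th leaf of every tree has an edge to the start of block i.

Outside the core there is one directed path, the *tail*. Each core vertex v has an edge to the tail vertex at distance τ(v) from its end, where τ is injective.

Labels distinguish starts, the other x-vertices, y-vertices, tree roots, left children, right children and tail vertices. The root is a start.

Let 𝒞 consist of all systems counting bisimilar to some G = G(n,m,h,τ). Distinct vertices of G have different unravellings. So the reachable part of each K ∈ 𝒞 has a covering map π to the corresponding G. We work in that reachable part. Each start s of K determines the set X_s of n x-vertices and the set Y_s of m y-vertices on its path.

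Let φ say that there are a reachable start s and a set Z such that:

- some family of vertex-disjoint directed paths joins X_s bijectively to Z;
- some family of vertex-disjoint directed paths joins a subset of Y_s bijectively to Z.

The successors of any vertex have distinct labels, so an edge set can be encoded by one vertex set per label. Hence φ can be written in MSO on 𝒞.

**Claim.** A system K ∈ 𝒞 satisfies φ if and only if n ≤ m. In particular, φ is invariant on 𝒞.

*Proof.* Clearly φ implies n ≤ m. Assume n ≤ m, and discard the tail vertices.

For a vertex set R, let ∂R be the set of its successors outside R. Call R *rich* if it contains a start s such that the block of π(s) avoids π(∂R). The whole core is rich and has empty boundary.

Choose a rich set R of minimum size subject to |∂R| ≤ n, with witness s, and put Z = ∂R. Then X_s and Y_s are contained in R.

Let W be X_s or Y_s. Suppose that a set Z′ with |Z′| < n meets every directed path from W to Z. Since |W| ≥ n, there is w ∈ W such that π(w) and its binary tree avoid π(Z′).

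Let R′ be the set of vertices reachable from w by paths avoiding Z′. It does not meet Z, so R′ ⊆ R. Also ∂R′ ⊆ Z′.

Since 2^h > n, some block avoids π(Z′ ∪ {w}). Following the tree below w leads, within R′, to a start over that block. Hence R′ ∖ {w} is rich, and its boundary lies in Z′ ∪ {w}, which has at most n elements. This contradicts the minimality of R.

By Menger's theorem there are n disjoint paths from W to Z. Since |Z| ≤ n, they cover Z. This holds for both choices of W, so K satisfies φ. ∎

It remains to show that no invariant finite-state class L agrees with φ on 𝒞. By Section 2, this excludes every formula of every Lμ[p].

Give each core vertex of G its own copy of its part of the tail. The result covers G, and each of these tails is a 1-patch. Infinitely many tail lengths give equivalent patches. Choose τ with values among these lengths. We can then make all tails equally long without changing membership in L.

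The resulting system covers a system with a single path x₁ → … → y_m, a single binary tree whose leaves point to x₁, and a single tail. In this system, x₂,…,x_n and their incident edges form a simple 4-patch that depends only on n. Its ports are x₁, y₁, the tree root and the first tail vertex.

Choose n < n′ for which these patches are equivalent, and h with 2^h > n′. With τ and τ′ chosen as above, L does not distinguish G(n,n,h,τ) from G(n′,n,h,τ′). By the Claim, φ does. ∎

This example also rules out a proof of Theorem A by one-step *upgrading*, the usual method in the first-order case [DO]. For every finite set of graded formulas, there are two systems that agree on those formulas, while every finite counting-bisimilar copy of one differs on φ from every such copy of the other.

The finite characterisation problems for two-way bisimulation without counting, and for guarded bisimulation, are not settled here.
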